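\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\add}{add}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\ta}{\mathrm{t}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\allowdisplaybreaks

\title{Quivers for arbitrary silting mutations and silting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

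\begin{document}

\begin{abstract}
We give a rule for the dg quiver of a silting mutation at any set of vertices, with no condition on loops. It extends Oppermann's rule for one vertex without loops of degree zero.

We then give a rule for every silting object, whether or not it can be reached by mutation, and determine exactly when its quiver can be chosen finite.
\end{abstract}

\maketitle

\section{Introduction}

Silting objects first appeared in the work of Keller and Vossieck \cite{KV} on t-structures. An idempotent complete algebraic triangulated category with a silting object $T$ can be recovered from the derived endomorphism ring $\REnd(T)$, see \cite{Ke}. One would therefore like to present this dg algebra by a quiver with a differential.

The main source of new silting objects is the mutation of Aihara and Iyama \cite{AI}. Oppermann \cite[Theorem~1.1]{Op} computed its effect on a non-negatively graded dg quiver, for mutation at a single vertex carrying no loop of degree $0$. His rule contains that of Keller and Yang \cite{KY} for Ginzburg algebras. Later work includes a procedure for tilting mutation \cite{Fo} and a criterion for mutation to preserve global dimension \cite{To}.

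The condition on loops is a serious restriction. A $2$-cycle through the mutated vertex creates a loop at its neighbour, so the rule cannot always be iterated. Moreover, silting objects need not be connected by irreducible mutations at all \cite{Du}. The problem of finding a quiver of controlled size for a general silting object is raised in \cite[Remark~2.4]{Op}.

\medskip
We keep Oppermann's setting: $\Lambda=(kQ,d)$ is a dg quiver algebra over a field, with arrows in non-negative homological degrees and finitely many in each degree. We write $P_i=e_i\Lambda$. Our first result covers every set of vertices at which mutation is defined.

\begin{theorem}\label{thm.mutation}
Let $I$ be any set of vertices of $Q$ at which the left silting mutation of $\Lambda$ exists. Loops and arrows between vertices of $I$ are allowed in all degrees. Then the derived endomorphism ring of the mutation is quasi-isomorphic to the dg quiver algebra $(kM,\partial)$ of Section~\ref{sec.mutation}.
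\end{theorem}

Right mutation is obtained by passing to opposite algebras. Our second result dispenses with mutation.

\begin{theorem}\label{thm.general}
Let $T=T_1\oplus\dots\oplus T_m$ be any silting object of $\per\Lambda$. The rule of Section~\ref{sec.general} produces a dg quiver algebra on $m$ vertices which is quasi-isomorphic to $\REnd(T)$, non-negatively graded, and has finitely many arrows in each degree.

If $Q$ is finite, and the classes $[T_j]$ and the classes $[P_i]$ span the same subgroup of $K_0(\per\Lambda)$, then the quiver produced is finite.
\end{theorem}

The condition on $K_0$ holds for all iterated mutations. By \cite[Theorem~2.27]{AI} it also holds whenever $\per\Lambda$ is Krull--Schmidt and the $P_i$ and $T_j$ are indecomposable. In general a finite quiver need not exist, and we determine the obstruction. Put $T_j^\vee=\RHom_\Lambda(T_j,\Lambda)$, and shift $T$ so that it lies in $\add\Lambda*\add\Lambda[1]*\dots*\add\Lambda[\ell]$ for some $\ell\geq0$.

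\begin{theorem}\label{thm.finite}
Let $Q$ be finite, with arrows in degrees $0,\dots,N$. Then $\REnd(T)$ is given by a finite non-negatively graded dg quiver with vertices $T_1,\dots,T_m$ if and only if the class of the bimodule $\Lambda$ in $K_0(\per\Lambda^{\mathrm e})$ is an integral combination of the classes $[T_j^\vee\otimes_kT_l]$.

In that case the arrows can be chosen of degree at most $\max\{2,N+\ell\}$. This bound is optimal whenever $N+\ell\geq2$.
\end{theorem}

Both rules take as input some choices of homotopies, and then give the differential by explicit formulas. As in \cite{Op}, the result is usually not minimal. Section~\ref{sec.examples} carries out the cancellations in two examples with loops. Theorem~\ref{thm.finite} is deduced from Theorem~\ref{thm.general} in Section~\ref{sec.finite}.

The proof of the rules has two parts. In Section~\ref{sec.proof} we obtain the correct dg algebra, but with some arrows of negative degree. In Section~\ref{sec.folding} we show that these arrows can be moved to degree $0$ or $1$, according to their parity, without changing the quasi-isomorphism class.

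\medskip
Several ingredients are borrowed. Replacing arrows by generic matrices is a dg form of Bergman's matrix reduction \cite{Be}, and adjoining contractions is Drinfeld's quotient construction \cite{Dr}. Our treatment of negative arrows is modelled on cell trading in simple homotopy theory, and the proof of Theorem~\ref{thm.finite} follows Wall \cite{Wa}. Finite presentation is known to be Morita invariant, both for algebras \cite{AA} and, in the homotopical sense, for dg algebras \cite{TV}. The class of the diagonal bimodule was identified as a finiteness obstruction for dg categories by Efimov \cite{Ef}. These results do not provide a rule for a non-negatively graded quiver. Under suitable finiteness assumptions, $\REnd(T)$ can also be described by Koszul duality from the corresponding simple-minded collection, see \cite{Bo}. That approach leads to completed path algebras, whereas ours are never completed.

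\section{Setup}\label{sec.setup}

We work over an arbitrary field $k$. Differentials have degree $-1$, and paths are composed from right to left. The source and target of $\varphi$ are $\st\varphi$ and $\ta\varphi$.

A \emph{dg quiver algebra} is the path algebra of a $\mathbb Z$-graded quiver with finitely many vertices, with a differential vanishing on the vertices. We require a well-ordering of the arrows such that each $d\varphi$ involves only arrows preceding $\varphi$. For non-negatively graded quivers one can order by degree. The quiver is \emph{degreewise finite} if for each $n$ it has finitely many arrows of degree at most $n$. Quasi-isomorphisms of dg algebras are understood to respect the given idempotents. Throughout, $\Lambda=(kQ,d)$ is non-negatively graded and degreewise finite.

We view a dg quiver algebra $\Gamma$ as a dg category whose objects are the vertices, and use the dg category $\tw\Gamma$ of twisted complexes \cite{BK} with the following signs. A morphism $f$ of degree $r$ between finite formal sums $\bigoplus_a x_a[n_a]$ and $\bigoplus_b y_b[n_b]$ of shifted vertices is a matrix with entries $f_{ba}\in e_{y_b}\Gamma e_{x_a}$ of degree $r+n_a-n_b$. Composition is matrix multiplication, and $(df)_{ba}=(-1)^{n_b}d(f_{ba})$. A \emph{twisted complex} $X$ is such a sum together with a strictly triangular endomorphism $\delta_X$ of degree $-1$ satisfying $d\delta_X+\delta_X^2=0$. The differential of $\Hom(X,Y)$ is
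\[ Df=df+\delta_Yf-(-1)^{|f|}f\delta_X. \]
The category $\Ho_0(\tw\Gamma)$ is the triangulated subcategory of $\per\Gamma$ generated by the modules $e_i\Gamma$, and $\per\Gamma$ is its closure under summands.

A dg functor is \emph{quasi-fully faithful} if it induces quasi-isomorphisms on all morphism complexes. A dg functor $\Gamma\to\tw\Gamma'$ extends to $\tw\Gamma$ by forming block matrices, and the extension is quasi-fully faithful if the original functor is.

\begin{construction}\label{const.generic}
Let $z\colon X\to Y$ be a homogeneous morphism in $\tw\Gamma$ with $Dz=0$. To \emph{adjoin a generic morphism $f\colon X\to Y$ with $Df=z$} means to add one new arrow for each entry of a matrix $f$ of degree $|z|+1$, with the differential dictated by $Df=z$. We have $d^2f=D^2f=Dz=0$, and the triangularity of $\delta_X$ and $\delta_Y$ provides an ordering of the new arrows. So the result is a dg quiver algebra. For $z=\id_X$ we speak of \emph{adjoining a contraction of $X$}.
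\end{construction}

\begin{construction}\label{const.extension}
Let $\rho\colon\Gamma_0\to\tw\Gamma_0'$ be a dg functor, and let $\Gamma$ be obtained from $\Gamma_0$ by adjoining arrows. For each of these arrows $\varphi$ in turn, adjoin to $\Gamma_0'$ a generic morphism $\rho(\varphi)\colon\rho(\st\varphi)\to\rho(\ta\varphi)$ with $D\rho(\varphi)=\rho(d\varphi)$. This gives a dg quiver algebra $\Gamma'$ and a dg functor $\rho\colon\Gamma\to\tw\Gamma'$, which we call the \emph{generic extension} of $\rho$.
\end{construction}

The last construction turns given elements into arrows. It is the usual mapping cylinder, compare \cite{BL,KL}.

\begin{construction}\label{const.cylinder}
Let $\sigma\colon\Xi\to\Gamma$ be a morphism of dg quiver algebras on the same vertices, where $\Xi$ has finitely many arrows. Adjoin to $\Gamma$ the arrows $\omega$ of $\Xi$ with their differentials, and parallel arrows $\widetilde\omega$ of degree $|\omega|+1$ with
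\[ d\widetilde\omega=\omega-\sigma(\omega)-\widetilde{d\omega}. \]
Here $\widetilde{e_i}=0$ and $\widetilde{xy}=\widetilde x\,\sigma(y)+(-1)^{|x|}x\,\widetilde y$. By induction $d\widetilde x+\widetilde{dx}=x-\sigma(x)$ for all $x\in\Xi$, whence $d^2=0$. Call the result $\Gamma[\sigma]$.

We may use $d\widetilde\omega$ as a free generator in place of $\omega$. So $\Gamma[\sigma]$ arises from $\Gamma$ by freely adjoining an acyclic complex, and $\Gamma\to\Gamma[\sigma]$ is a quasi-isomorphism. Hence so is its retraction $\omega\mapsto\sigma(\omega)$, $\widetilde\omega\mapsto0$.
\end{construction}

\section{Mutation}\label{sec.mutation}

Let $I$ be a set of vertices of $Q$, with complement $J$. Choose a finite family $A$ of elements $\alpha\in e_{\ta\alpha}\Lambda e_{\st\alpha}$ of degree $0$, with $\st\alpha\in I$ and $\ta\alpha\in J$, such that every path $p$ of degree $0$ from $I$ to $J$ can be written as
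\begin{equation}\label{eq.approx}
 p=\sum_{\alpha\in A}x_\alpha\alpha+dr_p\qquad\text{with } |x_\alpha|=0,\ |r_p|=1.
\end{equation}
Such a family exists precisely when each $P_i$ has a left $\add(\bigoplus_{j\in J}P_j)$-approximation, that is, precisely when the left mutation at $I$ is defined. This is always so if $\Ho_0\Lambda$ is finite dimensional; compare \cite{KLT} for how it can fail. The mutation is
\[ \bigoplus_{i\in I}P_i^*\oplus\bigoplus_{j\in J}P_j,\qquad
P_i^*=\Cone\Big(P_i\longrightarrow\bigoplus_{\alpha\in A,\ \st\alpha=i}P_{\ta\alpha}\Big). \]
Its additive closure does not depend on $A$. The quiver $M$ has the same vertices as $Q$, and its arrows are found in three steps.

\subsection*{Step 1: Reversing the approximation}

We first arrange that $A$ consists of distinct arrows. Where necessary, replace a member $x$ of $A$ by a new arrow $\alpha$, adding also an arrow $\widetilde\alpha$ with $d\widetilde\alpha=\alpha-x$. By Construction~\ref{const.cylinder} this does not change $\Lambda$ up to quasi-isomorphism, and we keep the name $Q$.

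Each $\alpha\in A$ now gives an arrow $\alpha^*\colon\ta\alpha\to\st\alpha$ of $M$ of degree $0$.

\subsection*{Step 2: Matrices of arrows}

For a vertex $v$ put $\Sigma_v=\{v\}\cup\{\alpha\in A\mid\st\alpha=v\}$. For $a\in\Sigma_v$, let $\underline a=a$ if $a$ is a vertex and $\underline a=\ta a$ if $a\in A$. Put $\chi(a)=1$ if $a$ is a vertex in $I$, and $\chi(a)=0$ otherwise. Each arrow $\varphi\notin A$ of $Q$ gives arrows
\[ \varphi_{ab}\colon\underline b\to\underline a\quad\text{of degree}\quad|\varphi|+\chi(a)-\chi(b),
\qquad a\in\Sigma_{\ta\varphi},\ b\in\Sigma_{\st\varphi}. \]
Let $\rho(\varphi)$ be the matrix $(\varphi_{ab})$. For $\alpha\in A$, let $\rho(\alpha)$ be the row with entry $e_{\ta\alpha}$ in column $\alpha$ and zero elsewhere. Extend $\rho$ linearly and multiplicatively, sending trivial paths to identity matrices.

\subsection*{Step 3: Trading the arrows of degree $-1$}

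Call a path from $I$ to $J$ \emph{critical} if it is an arrow $\varphi\notin A$ of degree $0$, or if it is $\alpha\varphi$ with $\alpha\in A$ and $\varphi$ an arrow of degree $0$ with both ends in $I$. The arrows of negative degree in Step~2 have degree $-1$. They are exactly the entries $\rho(p)_{ji}$ for the critical paths $p\colon i\to j$.

We delete these arrows. For each critical path $p\colon i\to j$ we add instead an arrow $\overline p\colon i\to j$ of degree $1$, and fix $r_p\in e_j\Lambda e_i$ as in \eqref{eq.approx}.

\subsection*{The differential}

\begin{definition}\label{def.diff}
We set $\partial\alpha^*=0$ and
\begin{align}
\partial\varphi_{ab}&=\chi(a)\sum_{\alpha\in A,\ \st\alpha=a}\alpha^*\varphi_{\alpha b}
+(-1)^{\chi(a)}\Big(\rho(d\varphi)_{ab}+(-1)^{|\varphi|}\varphi_{a,\st b}\,b^*\Big),\label{eq.diff}\\
\partial\overline p&=\rho(r_p)_{ji}.\notag
\end{align}
The term containing $b^*$ is present only if $b\in A$. The deleted arrows are read as $0$.
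\end{definition}

\begin{remark}
Let $I=\{i\}$, without loops of degree $0$ at $i$, and let $A$ be the set of arrows of degree $0$ leaving $i$. There are no critical paths, and we recover \cite[Definition~3.2]{Op}. In the notation used there, the entries of $\rho(\varphi)$ are $\varphi$, $\alpha\varphi$, $-\varphi\beta^{-1}$ and $-\alpha\varphi\beta^{-1}$. The insertion of $1-\sum\alpha^{-1}\alpha$ into paths becomes matrix multiplication.
\end{remark}

\section{Examples}\label{sec.examples}

Suppose that, in a non-negatively graded dg quiver, $\partial\varphi=\pm\psi+x$ for arrows $\varphi,\psi$ and an element $x$ not involving $\psi$. Then $\partial\varphi$ can replace $\psi$ as a generator, and factoring out $\varphi$ and $\partial\varphi$ is a quasi-isomorphism. We say that $\varphi$ \emph{cancels} $\psi$. In both examples the vertices are $i$ and $j$, there is a loop $x$ of degree $0$ at $i$, and $I=\{i\}$. We write $y=x_{ii}$.

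\begin{example}
Consider the algebra with a further arrow $\alpha\colon i\to j$ and the relation $\alpha x^n=0$. It is given by the dg quiver with arrows $x$ and $\alpha_a,r_a\colon i\to j$ for $0\leq a<n$, where $dr_a=\alpha_ax-\alpha_{a+1}$ and $\alpha_n=0$. We take $A=\{\alpha_0,\dots,\alpha_{n-1}\}$, so the critical paths are the $\alpha_ax$. Abbreviating the index $\alpha_a$ to $a$, we find
\begin{align*}
\partial\,\overline{\alpha_ax}&=(r_a)_{ji},\\
\partial(r_a)_{jb}&=x_{ab}-\delta_{a+1,b}\,e_j-(r_a)_{ji}\alpha_b^*,\\
\partial x_{ib}&=\textstyle\sum_a\alpha_a^*x_{ab}-y\alpha_b^*.
\end{align*}
The first two lines cancel the $(r_a)_{ji}$ and the $x_{ab}$. This leaves $\partial x_{ib}=\alpha_{b-1}^*-y\alpha_b^*$, where $\alpha_{-1}^*=0$. So we obtain the algebra generated by $y$ and $\alpha_{n-1}^*$ with the relation $y^n\alpha_{n-1}^*=0$. Without the arrows added in Step~3, the $(r_a)_{ji}$ would wrongly survive.
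\end{example}

\begin{example}
Take arrows $\alpha\colon i\to j$ and $\gamma\colon j\to i$ of degree $0$, and a loop $z$ at $i$ with $dz=x^2-\gamma\alpha$. This dg quiver describes the endomorphism ring of the module $k[t]\oplus k[t^2,t^3]$ over the cusp $k[t^2,t^3]$.

An approximation is given by $\alpha$ and $\alpha x$. So we add arrows $\beta$ and $s$ with $ds=\beta-\alpha x$, and put $A=\{\alpha,\beta\}$. For the two critical paths we can take $r_{\alpha x}=-s$ and $r_{\beta x}=\alpha z+sx$. Write $\zeta=z_{\beta i}$. The arrows below cancel successively, reading down the columns, and impose the equations shown.
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
\overline{\alpha x}:&s_{ji}=0 & z_{\alpha\beta}:&x_{\beta\beta}=0 & x_{i\beta}:&\alpha^*=y\beta^*\\
\overline{\beta x}:&z_{\alpha i}=0 & z_{\beta\beta}:&x_{\beta\alpha}=\zeta\beta^* & z_{i\beta}:&x_{i\alpha}=z_{ii}\beta^*\\
s_{j\alpha}:&x_{\alpha\alpha}=0 & z_{\alpha\alpha}:&\gamma_{\alpha j}=\zeta\beta^* & z_{i\alpha}:&\gamma_{ij}=(yz_{ii}-z_{ii}y)\beta^*\\
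s_{j\beta}:&x_{\alpha\beta}=e_j & z_{\beta\alpha}:&\gamma_{\beta j}=-\zeta\alpha^*
\end{array}
\]
There remain $y$, $\zeta$, $\beta^*$ and $z_{ii}$, with $\partial z_{ii}=\beta^*\zeta-y^2$. Thus the mutation reproduces the original algebra.
\end{example}

\section{Arbitrary silting objects}\label{sec.general}

Let $T=T_1\oplus\dots\oplus T_m$ be silting in $\per\Lambda$. We call $T$ \emph{cellular} if the $T_j$ and the $P_i$ generate the same triangulated subcategory, without taking summands. By \cite[Theorem~2.1]{Th}, a strictly full dense triangulated subcategory is determined by the subgroup it spans in $K_0$. So $T$ is cellular if and only if it satisfies the condition on $K_0$ in Theorem~\ref{thm.general}. The first three steps below have a smaller variant for cellular $T$.

\subsection*{Step 1: New vertices}

Represent $T_j$ by a dg module which is, as a graded module, a direct sum of shifts of the $P_i$, with finitely many generators of degree at most $n$ for each $n$. Such a resolution can be built degree by degree, since the lowest homology of a perfect $\Lambda$-module is finitely generated. Add to $Q$ a vertex $\tau_j$ and, for each generator $u\in T_je_i$, an arrow $u\colon i\to\tau_j$ with the degree and differential it has in $T_j$. We call the $\tau_j$ \emph{new} and the vertices of $Q$ \emph{old}.

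If $T_j\oplus T_j'$ is isomorphic to a twisted complex, then the cone of its idempotent projecting onto $T_j'$ is $T_j\oplus T_j[1]$. So we can choose $Z_j\in\tw\Lambda$ and a quasi-isomorphism $Z_j\to T_j\oplus T_j[1]$. We read it as a closed morphism $z_j\colon Z_j\to\tau_j\oplus\tau_j[1]$. In the cellular case we instead take $T_j$ itself to be a twisted complex, and let $z_j\colon Z_j=T_j\to\tau_j$ correspond to the identity.

Adjoin a contraction of each $\Cone(z_j)$, and call the result $\Lambda_1$.

\subsection*{Step 2: Expressing the old vertices}

We will see that the new vertices generate $\per\Lambda_1$. So for each old vertex $i$ we can choose a twisted complex $Y_i$ over $\Lambda_1$ whose terms are new vertices, closed morphisms $i\to Y_i\to i$ of degree $0$, and a homotopy between their composite and $e_i$.

Let $\Xi$ be the dg quiver algebra on all old and new vertices which is free on data of this shape. Its arrows are the entries of
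\begin{itemize}
\item a strictly triangular matrix $\xi_i$ with $d\xi_i+\xi_i^2=0$, defining a twisted complex $X_i$ with the same terms as $Y_i$;
\item generic closed morphisms $c_i\colon i\to X_i$ and $c_i'\colon X_i\to i$ of degree $0$;
\item a loop $\eta_i$ of degree $1$ at $i$ with $d\eta_i=e_i-c_i'c_i$.
\end{itemize}
In the cellular case we choose $i\to Y_i$ to be a homotopy equivalence, and omit $c_i'$ and $\eta_i$.

Our choices define $\sigma\colon\Xi\to\Lambda_1$, and we put $\Lambda_2=\Lambda_1[\sigma]$. The arrows of $\Lambda_2$ outside $\Xi$ are called \emph{ordinary}. We order them after those of $\Xi$.

\subsection*{Step 3: Removing the old vertices}

We define a dg quiver algebra $\Gamma$ on the new vertices.

In the cellular case, let $\Xi_0$ consist of the new vertices and the entries of the $\xi_i$. Define $\rho\colon\Xi\to\tw\Xi_0$ as the inclusion on $\Xi_0$, with $\rho(i)=X_i$ and $\rho(c_i)=\id$. Let $\rho\colon\Lambda_2\to\tw\Gamma$ be its generic extension. Thus each ordinary arrow is replaced by a matrix of arrows, as in Section~\ref{sec.mutation}.

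In the general case put $\eta=\sum_i\eta_i$. Define a new differential $d'$ and an algebra endomorphism $\theta$ of $\Lambda_2$ as follows. On $\Xi$ they are $d$ and the identity. On ordinary arrows they are given recursively by
\[ d'\varphi=\theta(d\varphi),\qquad\theta(\varphi)=\varphi-d'(\eta\varphi). \]
The arrows of $\Gamma$ are the entries of the matrices
\begin{equation}\label{eq.composites}
\xi_i,\qquad c_i\,\eta^r c_i',\qquad c_{\ta\varphi}\,\eta^r\,\varphi\,\eta^s c'_{\st\varphi}\qquad(r,s\geq0,\ \varphi\text{ ordinary}).
\end{equation}
Here $c_{\ta\varphi}\eta^r$ is omitted if $\ta\varphi$ is new, and $\eta^sc'_{\st\varphi}$ is omitted if $\st\varphi$ is new. These entries are paths in $\Lambda_2$, and the differential of $\Gamma$ is the restriction of $d'$.

\subsection*{Step 4: Folding}

This step applies to any degreewise finite dg quiver algebra $(\Gamma,d)$ without homology in negative degrees. Call its arrows of negative degree \emph{negative}. They generate a dg ideal, and we denote the quotient map by $q\colon\Gamma\to\Gamma^+$.

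\begin{definition}\label{def.homotopy}
A \emph{folding homotopy} consists of a dg algebra endomorphism $\pi$ of $\Gamma$ fixing the vertices and a linear map $h\colon\Gamma\to\Gamma$ of degree $1$, such that
\begin{enumerate}
\item $h(xy)=h(x)\pi(y)+(-1)^{|x|}xh(y)$ and $dh+hd=\id-\pi$;
\item $\pi$ kills the negative arrows, and $h$ kills the vertices and all other arrows;
\item $\pi h(w)$ is a boundary for every arrow $w$ of degree $-1$.
\end{enumerate}
\end{definition}

One finds it by solving $dh(w)=w-h(dw)$ successively for the finitely many negative arrows $w$, see Lemma~\ref{lem.homotopy}.

The \emph{folded} algebra $\Gamma^\flat$ is obtained from $\Gamma^+$ by adding, for each negative arrow $w$, a parallel arrow $\overline w$. It has degree $0$ if $|w|$ is even, and degree $1$ if $|w|$ is odd. In the second case its differential is
\begin{equation}\label{eq.fold}
\partial\overline w=\Phi(dw)+\Phi(hw),
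\end{equation}
where the linear map $\Phi$ is defined on a path $x$ of even degree $\leq0$ as follows. If $|x|=0$, then $\Phi(x)=q(x)$. If $x=yvz$, where $v$ is a negative arrow and $y,z$ are possibly trivial paths made of arrows of degree $0$, then $\Phi(x)=y\,\overline v\,q\pi(z)$. Otherwise $\Phi(x)=0$.

For degree reasons $\partial^2=0$. Note that $\Gamma^\flat$ has the same underlying ungraded quiver as $\Gamma$. It is the output of our rule.

\begin{theorem}[Proved in Section~\ref{sec.folding}]\label{thm.fold}
The morphism $q\colon\Gamma\to\Gamma^+\subseteq\Gamma^\flat$ is a quasi-isomorphism.
\end{theorem}

\begin{remark}
Let $T$ be cellular, and let $Y_i$ have $n_i$ terms. An arrow $i\to i'$ of $Q$ contributes exactly $n_in_{i'}$ arrows to $\Gamma^\flat$. The number of remaining arrows depends only on the terms of the $T_j$ and the $Y_i$.
\end{remark}

\section{Finite quivers}\label{sec.finite}

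In this section we deduce Theorem~\ref{thm.finite} from Theorem~\ref{thm.general}. We begin with two standard facts, which are independent of our rules and will be used again in Section~\ref{sec.folding}.

Let $\Gamma$ be a dg quiver algebra, and let $R$ and $V$ be the spans of its vertices and its arrows. The exact sequence
\begin{equation}\label{eq.resolution}
0\to\Gamma\otimes_RV\otimes_R\Gamma\to\Gamma\otimes_R\Gamma\to\Gamma\to0
\end{equation}
gives a semi-free bimodule resolution of $\Gamma$. Let $\varepsilon\colon\Gamma\to E$ be a dg algebra morphism to an algebra concentrated in degree $0$. Put $C(\Gamma)=E\otimes_RV\otimes_RE$, and define $\nabla\colon\Gamma\to C(\Gamma)$ by $\nabla R=0$, $\nabla v=1\otimes v\otimes1$ and
\[ \nabla(xy)=\nabla(x)\varepsilon(y)+\varepsilon(x)\nabla(y). \]
Give $C(\Gamma)$ the bimodule differential with $d\nabla=\nabla d$. Then, naturally in $\Gamma$,
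\begin{equation}\label{eq.tor}
E\Lt_\Gamma E\cong\Cone\big(C(\Gamma)\to E\otimes_RE\big).
\end{equation}

The second fact is a version of the Hurewicz theorem.

\begin{lemma}\label{lem.hurewicz}
Let $B'\to B\to E$ be morphisms of dg algebras without negative homology, bijective on $\Ho_0$, where $E$ is concentrated in degree $0$. Put
\[ K(B,B')=\Cone(B'\to B),\qquad L(B,B')=\Cone(E\Lt_{B'}E\to E\Lt_BE). \]
If $K=K(B,B')$ has no homology below degree $n$, then $L=L(B,B')$ has none below degree $n+1$, and $\Ho_{n+1}L\cong\Ho_nK$ naturally as $E$-bimodules. In particular, $B'\to B$ is a quasi-isomorphism if $L$ is acyclic.
\end{lemma}

\begin{proof}
By truncation we may assume $B'$ and $B$ non-negatively graded. The composite $E\to E\Lt_{B'}B\to E$ is the identity. Hence the cone $G$ of the second map is isomorphic to $(E\Lt_{B'}K)[1]$ as an $E$-$B'$-bimodule. Moreover $L\cong G\Lt_BE$. Finally, if a dg module has no homology below degree $r$, then the same holds for its derived tensor product with $E$, and $\Ho_r$ is unchanged.
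\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.finite}]
Let $B$ be the dg quiver algebra provided by Theorem~\ref{thm.general}, and $E=\Ho_0B$. The equivalence $T\Lt_\Lambda-\Lt_\Lambda T^\vee$ between derived categories of bimodules sends $\Lambda$ to $B$, and $T_j^\vee\otimes_kT_l$ to $Be_j\otimes_ke_lB$. Applying \eqref{eq.resolution} to a finite quiver for $B$ shows that the condition is necessary.

Conversely, assume the condition. Call finite direct sums of bimodules $Ee_j\otimes_ke_lE$ \emph{free}. Then $E\Lt_BE$ is a perfect complex of $E$-bimodules whose class is a difference of classes of free bimodules.

We bound its length. The module $\RHom(T,P_i)$ has no homology below degree $-\ell$, and its $B$-dual $\RHom(P_i,T)$ has none below degree $0$. The same then holds for the perfect complex $U_i=\RHom(T,P_i)\Lt_BE$ and its $E$-dual $U_i^\vee$. So $U_i$ is represented by finitely generated projectives in degrees $-\ell,\dots,0$. By \eqref{eq.resolution} for $\Lambda$, the complex $E\Lt_BE$ is an iterated extension of complexes $U_i^\vee\otimes_kU_{i'}[r]$ with $r\leq N+1$. Thus it is represented by a bounded complex of finitely generated projectives in degrees at most $n+1$, where $n=\max\{2,N+\ell\}$.

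Let $B_1\subseteq B$ be generated by the arrows of degree less than $n$. Its quiver is finite, and $\Ho_0B_1=E$ since $n\geq2$. By \eqref{eq.tor}, the complex $L(B,B_1)$ has no homology below degree $n+1$, and it too is represented by a bounded complex of finitely generated projectives in degrees at most $n+1$. So $L(B,B_1)\cong Z[n+1]$ with $Z$ finitely generated projective. The class of $Z$ is a difference of free classes, so $Z\oplus F$ is free for some free $F$.

For each basis element of $F$, adjoin to $B_1$ an arrow of degree $n-1\geq1$ with zero differential, and map it to $0\in B$. This gives $B_2\to B$, still bijective on $\Ho_0$, with $L(B,B_2)\cong(Z\oplus F)[n+1]$. By Lemma~\ref{lem.hurewicz}, the complex $K(B,B_2)$ has no homology below degree $n$, and $\Ho_nK(B,B_2)$ is free.

Represent a basis by pairs $(z,y)$, where $z\in B_2$ is a cycle of degree $n-1$ and $dy$ is its image in $B$. For each pair adjoin an arrow $v$ with $dv=z$, and map it to $y$. This gives $B_3\to B$. The bimodule $\Ho_nK(B_3,B_2)$ is free on the arrows $v$, so it maps isomorphically onto $\Ho_nK(B,B_2)$. By the lemma, $L(B_3,B_2)\to L(B,B_2)$ is bijective on $\Ho_{n+1}$, which is the only homology of either complex. Therefore $L(B,B_3)$ is acyclic, and $B_3\to B$ is a quasi-isomorphism. The quiver of $B_3$ is finite, with arrows of degree at most $n$.

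For optimality, let $Q$ be a single arrow $1\to2$ of degree $N$, and let $T=P_1\oplus P_2[\ell]$. Then $\REnd(T)$ is given by a single arrow of degree $N+\ell$. If $N+\ell\geq2$, then $E\Lt_BE$ has homology in degree $N+\ell+1$. By \eqref{eq.tor}, every quiver for $\REnd(T)$ has an arrow of degree $N+\ell$.
\end{proof}

We do not know whether the bound $2$ can be lowered to $1$ when $N+\ell\leq1$.

\begin{example}
Let $\Lambda$ be the free algebra on $g$ generators of degree $0$, and let $T=T_1=\Lambda^r$. The class $[\Lambda\otimes_k\Lambda]$ has infinite order. We have $[\Lambda]=(1-g)[\Lambda\otimes_k\Lambda]$ and $[T^\vee\otimes_kT]=r^2[\Lambda\otimes_k\Lambda]$. So a finite quiver with one vertex exists if and only if $r^2$ divides $g-1$. In particular, infinite quivers cannot be avoided in Theorem~\ref{thm.general}, even for finite $Q$.
\end{example}

\section{Proof of the main results}\label{sec.proof}

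We now prove Theorems~\ref{thm.mutation} and~\ref{thm.general}, assuming Theorem~\ref{thm.fold}.

\begin{lemma}\label{lem.generic}
\leavevmode
\begin{enumerate}
\item Let $U,V\in\tw\Gamma$. Adjoining a generic morphism $f\colon X\to Y$ induces a quasi-isomorphism on $\Hom(U,V)$ if $\Hom(U,X)$ or $\Hom(Y,V)$ is acyclic.
\item The generic extension of a quasi-fully faithful dg functor is quasi-fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter the new complex $\Hom(U,V)$ by the number $r$ of new arrows in a path. Since the entries of $f$ are distinct free generators, the map $g_r\otimes\dots\otimes g_0\mapsto g_rf\cdots g_1fg_0$ identifies the part with exactly $r\geq1$ new arrows with a shift of
\begin{equation}\label{eq.graded}
\Hom(Y,V)\otimes_k\Hom(Y,X)^{\otimes(r-1)}\otimes_k\Hom(U,X),
\end{equation}
where all factors are taken over $\Gamma$. As $Df$ involves no new arrow, the Leibniz rule shows that \eqref{eq.graded} is the $r$-th subquotient as a complex. The filtration is exhaustive and starts with the old complex $\Hom(U,V)$. This proves (1).

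For (2), first adjoin a single arrow $\varphi$. The functor $\rho$ respects the filtrations defined by $\varphi$ and by $\rho(\varphi)$. On the subquotients \eqref{eq.graded} it is a tensor product of quasi-isomorphisms, so $\rho$ is quasi-fully faithful. The general case follows by transfinite induction, since homology commutes with directed unions.
\end{proof}

\subsection*{Mutation}

\begin{proof}[Proof of Theorem~\ref{thm.mutation}]
Let $\Lambda_A\subseteq\Lambda$ be generated by the vertices and $A$, and let $\Gamma_A$ be the path algebra on the same vertices with the arrows $\alpha^*$. For each vertex $v$ consider the twisted complex
\[ X_v=\bigoplus_{a\in\Sigma_v}\underline a\,[-\chi(a)] \]
over $\Gamma_A$ whose matrix $\delta$ has the entry $\alpha^*$ in position $(v,\alpha)$ and zero elsewhere. For $j\in J$ this is just $j$. The projections $\rho(\alpha)\colon X_{\st\alpha}\to\ta\alpha$ are closed, so they define a dg functor $\rho\colon\Lambda_A\to\tw\Gamma_A$.

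We check that it is quasi-fully faithful. Let $i,i'\in I$ and $j\in J$. Morphisms between vertices of $J$ are unchanged. The complex $\Hom(X_i,j)$ has as a basis the $\rho(\alpha)$ with $\alpha\colon i\to j$. The complex $\Hom(j,X_i)$ is acyclic, since its differential sends the inclusion of the summand $\alpha$ to $\alpha^*$. Consequently, restriction to $i[-1]\subseteq X_i$ is a quasi-isomorphism from $\Hom(X_i,X_{i'})$ to $\Hom(i[-1],X_{i'})$. The latter is zero for $i\neq i'$, and has the inclusion as a basis for $i=i'$. This proves the claim.

By Lemma~\ref{lem.generic}(2), the generic extension $\rho\colon\Lambda\to\tw\Gamma$ is quasi-fully faithful. The arrows of $\Gamma$ are those of Steps~1 and~2 in Section~\ref{sec.mutation}, including the negative ones. The equation $D\rho(\varphi)=\rho(d\varphi)$, written entry by entry, is \eqref{eq.diff}. The object $\rho(P_i^*)$ is the cone of the projection $X_i\to\bigoplus_{\st\alpha=i}\ta\alpha$, whose kernel is $i[-1]$. So it is homotopy equivalent to the vertex $i$. Hence $\Gamma$ is quasi-isomorphic to the derived endomorphism ring of the mutation.

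The negative arrows $w_p=\rho(p)_{ji}$ are cycles by \eqref{eq.diff}. Column $i$ of $\delta_{X_i}$ is zero, and so is column $i$ of each $\rho(\alpha)$ with $\st\alpha=i$. Thus \eqref{eq.approx} gives
\[ d\big(\rho(r_p)_{ji}\big)=\rho(dr_p)_{ji}=w_p. \]
We may therefore choose $h(w_p)=\rho(r_p)_{ji}$ in the recursion of Lemma~\ref{lem.homotopy}. This gives (1) and (2) of Definition~\ref{def.homotopy}, which also show that $\Gamma$ has no negative homology. Condition (3) holds because
\[ \pi hw_p=hw_p-dh^2w_p-hdhw_p=-dh^2w_p. \]
Now \eqref{eq.fold} reads $\partial\overline{w_p}=q(\rho(r_p)_{ji})$. So $\Gamma^\flat=(kM,\partial)$. In particular $\partial^2=0$, and Theorem~\ref{thm.fold} completes the proof.
\end{proof}

\subsection*{Arbitrary silting objects}

We use the notation of Section~\ref{sec.general}. Let $e$ and $e'$ be the sums of the old and of the new vertex idempotents.

\begin{lemma}\label{lem.step1}
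There is an equivalence $\per\Lambda_1\simeq\per\Lambda$ sending $i$ to $P_i$ and $\tau_j$ to $T_j$, and $e'\Lambda_1e'$ is quasi-isomorphic to $\REnd(T)$.
\end{lemma}

\begin{proof}
Before the contractions are adjoined, the paths between old vertices span $\Lambda$, and the paths from old vertices to $\tau_j$ span $T_j$. In particular $\Hom(i,\Cone(z_j))$ is acyclic for all old $i$. Apply Lemma~\ref{lem.generic}(1) to one contraction at a time. It shows that no complex $\Hom(i,V)$ changes its homology. So $\Lambda\to e\Lambda_1e$ and $T_j\to e_{\tau_j}\Lambda_1e$ are quasi-isomorphisms.

Over $\Lambda_1$ the morphism $z_j$ is a homotopy equivalence, so $\tau_j$ is a summand of $Z_j$. Hence $e\Lambda_1$ generates $\per\Lambda_1$, and the dg functor $X\mapsto Xe$ induces an equivalence of derived categories. Both claims follow.
\end{proof}

This justifies the choices made in Step~2. By Construction~\ref{const.cylinder}, the algebra $e'\Lambda_2e'$ is also quasi-isomorphic to $\REnd(T)$.

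\begin{lemma}\label{lem.step3}
In both cases of Step~3, $\Gamma$ is a dg quiver algebra quasi-isomorphic to $e'\Lambda_2e'$.
\end{lemma}

\begin{proof}
\emph{The cellular case.} Let $\Xi'$ and $\Lambda_2'$ be obtained from $\Xi$ and $\Lambda_2$ by adjoining a contraction of each $\Cone(c_i)$. The quasi-isomorphism $\Lambda_2\to\Lambda_1$ sends $c_i$ to a homotopy equivalence, so these cones are already contractible over $\Lambda_2$. By Lemma~\ref{lem.generic}(1), the map $\Lambda_2\to\Lambda_2'$ is a quasi-isomorphism.

No arrow of $\Xi$ ends in an old vertex. Thus $e'\Xi e'=\Xi_0$, and composition with $c_i$ is an isomorphism $\Hom(X_i,\tau_j)\to\Hom(i,\tau_j)$ over $\Xi$. So $\Hom(\Cone(c_i),\tau_j)$ is acyclic, and Lemma~\ref{lem.generic}(1) shows that $\Xi_0\to e'\Xi'e'$ is a quasi-isomorphism.

Extend $\rho$ to $\Xi'\to\tw\Xi_0$ using the standard contraction of $\Cone(\id_{X_i})$. By the previous paragraph it is quasi-fully faithful on the new vertices. Over $\Xi'$ each old vertex $i$ is homotopy equivalent to $X_i$, so $\rho$ is quasi-fully faithful on all of $\Xi'$. Now $\Lambda_2'$ is obtained from $\Xi'$ by adjoining the ordinary arrows, and the generic extension has target $\tw\Gamma$. By Lemma~\ref{lem.generic}(2), it restricts to a quasi-isomorphism $e'\Lambda_2'e'\to\Gamma$.

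\smallskip
\emph{The general case.} By induction on the ordinary arrows,
\[ d'd'\varphi=d'\theta(d\varphi)=\theta(dd\varphi)=0\qquad\text{and}\qquad d'\theta(\varphi)=d'\varphi=\theta(d\varphi). \]
So $\theta\colon(\Lambda_2,d)\to(\Lambda_2,d')$ is a morphism of dg algebras. Explicitly,
\begin{equation}\label{eq.theta}
\theta(\varphi)=\begin{cases}\varphi&\text{if $\ta\varphi$ is new},\\ c_i'c_i\varphi+\eta_i\theta(d\varphi)&\text{if $\ta\varphi=i$ is old.}\end{cases}
\end{equation}
Call a path \emph{separated} if it visits a new vertex between any two of its ordinary arrows. By \eqref{eq.theta} and induction, in the paths occurring in any $\theta(x)$ each ordinary arrow either ends in a new vertex or is followed by an entry of some $c_i$. It follows that the span of the separated paths is closed under $d'$.

Cutting at new vertices shows that the separated paths between new vertices span the free algebra on the entries \eqref{eq.composites}. So $\Gamma$ is a dg subalgebra of $(e'\Lambda_2e',d')$. To well-order its arrows, take the three families in \eqref{eq.composites} in the order listed. Within them, order first by $\varphi$, then by the number of factors $\eta$, and then by the position in the matrix, using the triangularity of the $\xi_i$.

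Give the arrows of $\Xi$ weight $0$. Recursively, give each ordinary arrow $\varphi$ a positive integer weight exceeding the weights of all paths in $d\varphi$. Then $\theta$ does not raise weights, and both $d$ and $d'$ strictly lower the weight of ordinary arrows. So for either differential, the graded complex associated with the weight filtration is the direct sum, over all sequences $\varphi_r,\dots,\varphi_1$ of ordinary arrows, of shifts of
\[ \Xi e_{\ta\varphi_r}\otimes_ke_{\st\varphi_r}\Xi e_{\ta\varphi_{r-1}}\otimes_k\dots\otimes_ke_{\st\varphi_1}\Xi. \]
For $r=0$ this is read as $\Xi$. By \eqref{eq.theta}, the map induced by $\theta$ multiplies every factor but the last on the right by $1-d\eta$. This is homotopic to the identity, so $\theta$ is a quasi-isomorphism.

Passing to separated paths replaces $\Xi$ by $\Xi e'\Xi$ in the inner factors. The quotient $\Xi/\Xi e'\Xi$ is acyclic, since its unit is the boundary of $\eta$. Hence the inclusion $\Gamma\to(e'\Lambda_2e',d')$ is a quasi-isomorphism as well.
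\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
By Lemmas~\ref{lem.step1} and~\ref{lem.step3}, the algebra $\Gamma$ is quasi-isomorphic to $\REnd(T)$. Since $T$ is silting, it has no negative homology. It is degreewise finite, because $\Lambda_2$ is, the $X_i$ have finitely many terms, and $|\eta|=1$. If $Q$ is finite and $T$ is cellular, every step produces a finite quiver. Now apply Lemma~\ref{lem.homotopy} and Theorem~\ref{thm.fold}.
\end{proof}

\section{Removing negative degrees}\label{sec.folding}

It remains to prove Theorem~\ref{thm.fold}. Let $\Gamma$ be a degreewise finite dg quiver algebra without negative homology, and put $E=\Ho_0\Gamma$.

Suppose that $(\pi,h)$ satisfies (1) and (2) of Definition~\ref{def.homotopy}. Every path of negative degree contains a negative arrow, so $\pi$ vanishes in negative degrees. In particular it sends elements of degree $0$ to cycles. We obtain a dg algebra morphism
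\[ \varepsilon\colon\Gamma\to E,\qquad\varepsilon(x)=[\pi x]\ \text{ for }|x|=0. \]
Since $\pi$ is homotopic to the identity, $\varepsilon$ sends each cycle of degree $0$ to its class. Thus $\varepsilon\pi=\varepsilon$. By the product rule for $h$, condition (3) is equivalent to $\varepsilon h=0$.

\begin{lemma}\label{lem.homotopy}
A folding homotopy exists.
\end{lemma}

\begin{proof}
We define $\pi$ and $h$ along the well-ordering, extending them to paths by the product rules. Suppose that $\pi d=d\pi$ and $dh+hd=\id-\pi$ hold on the subalgebra generated by the arrows preceding $v$. Then
\[ d\big(v-h(dv)\big)=\pi(dv). \]
If $v$ is not negative, put $h(v)=0$ and $\pi(v)=v-h(dv)$. If $v$ is negative, then $\pi(dv)=0$, so $v-h(dv)$ is a cycle of negative degree. Choose $h(v)$ parallel to $v$ with $dh(v)=v-h(dv)$, and put $\pi(v)=0$. In both cases the two identities hold on $v$, and hence on products. This gives a pair $(\pi_0,h_0)$ satisfying (1) and (2). Let $\varepsilon_0$ be the associated morphism.

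Now run the recursion again. This time, subtract from each chosen $h(v)$ the cycle $\pi_0h(v)$, so that $\varepsilon_0h(v)=0$. The new pair satisfies $\varepsilon_0h=0$, and therefore $\varepsilon_0\pi=\varepsilon_0$. Its associated morphism is $\varepsilon=\varepsilon_0\pi=\varepsilon_0$, so (3) holds.
\end{proof}

Fix a folding homotopy. The morphism $\varepsilon$ factors through $\Gamma^+$. Since $\varepsilon h=0$, formula \eqref{eq.fold} shows that it extends to $\varepsilon\colon\Gamma^\flat\to E$ with $\varepsilon(\overline w)=0$.

\begin{lemma}\label{lem.H0}
The map $\Ho_0(q)\colon E\to\Ho_0\Gamma^\flat$ is bijective.
\end{lemma}

\begin{proof}
It has a left inverse induced by $\varepsilon$, so we only need surjectivity. Let $\lambda,\mu\colon\Gamma\to\Ho_0\Gamma^\flat$ be the dg algebra morphisms induced by $q$ and $q\pi$. Then $\mu=\Ho_0(q)\varepsilon$, so $\mu h=0$ and $\mu\pi=\mu$.

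Let $\Psi\colon\Gamma\to\Ho_0\Gamma^\flat$ be the class of $\Phi$ in negative even degrees, and zero in all other degrees. Then $\Psi\pi=0$. Checking on paths gives
\[ \Psi(xy)=\Psi(x)\mu(y)+\lambda(x)\Psi(y). \]
The maps $\Psi d$, $\Psi h$ and $\lambda h$ satisfy the same product rule. For $\Psi d$ this follows from $\lambda d=\mu d=0$, and for $\lambda h$ from $\lambda\pi=\mu$. For $\Psi h$ we expand
\begin{align*}
\Psi h(xy)={}&\Psi(hx)\mu(\pi y)+\lambda(hx)\Psi(\pi y)\\
&+(-1)^{|x|}\big(\Psi(x)\mu(hy)+\lambda(x)\Psi(hy)\big),
\end{align*}
where the two middle terms vanish. Signs disappear because $\lambda$ is supported in degree $0$.

The sum $\Psi d+\Psi h+\lambda h$ sends a negative arrow $w$ of odd degree to the class of $\partial\overline w$, which is zero. It vanishes on the vertices and on all other arrows for degree reasons. By the product rule,
\begin{equation}\label{eq.key}
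\Psi d+\Psi h+\lambda h=0.
\end{equation}
Composing with $d$ gives $\Psi hd+\lambda hd=0$. The first summand is supported in negative degrees and the second in degree $0$, so both vanish. Hence
\[ \lambda-\mu=\lambda(dh+hd)=0. \]
In particular $\lambda h=0$, and \eqref{eq.key} yields
\[ \Psi=\Psi(dh+hd+\pi)=\Psi dh=-\Psi h^2. \]
As $h^2$ raises degrees and $\Psi$ vanishes in degrees $\geq0$, iterating gives $\Psi=0$.

So the arrows $\overline w$ of degree $0$ have class zero. Every other arrow $v$ of degree $0$ has class $\lambda(v)=\mu(v)$, which lies in the image of $\Ho_0(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fold}]
By Lemmas~\ref{lem.H0} and~\ref{lem.hurewicz} and by \eqref{eq.tor}, it suffices to show that $q$ induces a quasi-isomorphism from $C=C(\Gamma)$ to $C^\flat=C(\Gamma^\flat)$.

Since $\varepsilon h=0$ and $\varepsilon\pi=\varepsilon$, the map $\nabla h$ satisfies the same product rule as $\nabla$. Hence $\nabla h=s\nabla$ for a bimodule endomorphism $s$ of $C$ of degree $1$. Applying $\nabla$ to $dhw+hdw=w$ shows that $ds+sd=\id$ in negative degrees.

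Let $C_{\rm odd}$ and $C_{\rm ev}$ be the sums of the components of $C$ of negative odd and negative even degree. Identifying $\overline w$ with $w$, we have
\[ C^\flat=\big(\cdots\to C_3\to C_2\to C_1\oplus C_{\rm odd}\to C_0\oplus C_{\rm ev}\big). \]
A path of non-negative degree containing a negative arrow also contains a positive one, so it is killed by $\nabla$. Thus $\nabla q=\nabla$ in non-negative degrees. Moreover $\nabla\Phi=\nabla$ in negative even degrees, because $\varepsilon(\overline w)=0$ and $\varepsilon\pi=\varepsilon$. Therefore the differential of $C^\flat$ is $d$ on $C_n$ for $n\geq1$, and $d+s$ on $C_{\rm odd}$. The map $C\to C^\flat$ is the inclusion in non-negative degrees and zero otherwise.

Let $Z\subseteq C_0$ be the cycles. We claim that
\[ d+s\colon C_{\rm odd}\to C_0/Z\oplus C_{\rm ev} \]
is bijective. Suppose $x\neq0$ lies in the kernel, and let $x_n$ be its lowest non-zero component. Then $dx_n=0$, so $x_n=dsx_n$. But $sx_n$ is a cycle: it equals $-dx_{n+2}$ if $n\leq-3$, and it lies in $Z$ if $n=-1$. So $x_n=0$, a contradiction.

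For surjectivity, first let $y\in C_0$. Then $(d+s)(dy)=sdy$, which is congruent to $y$ modulo $Z$ because $dsdy=dy$. If $y$ has negative even degree, then $(d+s)(dy+sy)=y+s^2y$. Descending induction on the degree proves the claim.

Hence $C^\flat$ is the direct sum of a contractible complex and the subcomplex $\cdots\to C_2\to C_1\to Z$. This subcomplex also maps quasi-isomorphically to $C$, since $C$ is exact in negative degrees. So $C\to C^\flat$ is a quasi-isomorphism.
\end{proof}

\end{document}
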